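\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sC}{\mathscr C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Si}{\Sigma}
\newcommand{\SC}{\Sigma_c}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[The]{Remark}

\begin{document}

\title[Submanifolds of arbitrary degree]{On submanifolds of arbitrary degree and their measure: the sharp regularity}
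\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a submanifold of a homogeneous group must be for its Hausdorff measure to be given by the area formula. At every point of maximum degree, a $C^1$ submanifold blows up to a homogeneous subgroup. The remaining points are negligible as soon as the H\"older regularity reaches an explicit exponent, depending on the dimension $p$, the degree and the step $\iota$, and never larger than $p\iota/(p+\iota-1)$. In particular, the area formula holds for all smooth submanifolds of all homogeneous groups. The exponent is optimal for every dimension, degree and step: below it, the Hausdorff dimension can exceed the degree. This answers in the negative a question of Magnani, Tyson and Vittone on $C^1$ submanifolds. We also find the largest possible Hausdorff dimension of the generalized characteristic set in each H\"older class.
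\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous group $\G$ is a simply connected nilpotent Lie group with a graded Lie algebra $V_1\oplus\dots\oplus V_\iota$, equipped with a left invariant distance that scales under the dilations of the grading. The main examples are stratified groups with their Carnot--Carath\'eodory distance. Submanifolds of $\G$ usually have Hausdorff dimension larger than their topological dimension, so their Hausdorff measure cannot be computed by the theory of rectifiable sets in metric spaces.

Let $\Si\subset\G$ be a $p$-dimensional $C^1$ submanifold. The position of $T_x\Si$ with respect to the grading determines an integer $d_\Si(x)$, the \emph{degree} at $x$. Its maximum $N$ is the degree of $\Si$, and it is the value given by Gromov \cite[0.6.B]{Gro} for the Hausdorff dimension of a generic smooth submanifold. Magnani and Vittone \cite{MV} introduced the \emph{intrinsic measure}
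\begin{equation}\label{intrinsic}
\mu_\Si(E)=\int_{f^{-1}(E)}\|(\partial_1f\wedge\dots\wedge\partial_pf)_N\|\,dy ,
\end{equation}
where $f$ is a local parametrization and $(\cdot)_N$ is the component of degree $N$. The basic problem is to express $\mu_\Si$ through the Hausdorff measure $\cH^N$ or the spherical measure $\cS^N$, and in particular to decide whether
\begin{equation}\label{equivalence}
C^{-1}\,\cH^N\res\Si\le\mu_\Si\le C\,\cH^N\res\Si .
\end{equation}
Two things are needed: a blow-up at the points of degree $N$, and the $\cH^N$-negligibility of the \emph{generalized characteristic set}
\[
\SC=\{x\in\Si: d_\Si(x)<N\}.
\]

For $C^{1,1}$ submanifolds of stratified groups the blow-up was obtained in \cite{MV}, where negligibility is a hypothesis. That hypothesis was verified for $C^{1,1}$ submanifolds in step two \cite{Mag10} and in the Engel group \cite{LDM}. With $C^1$ regularity, Korte and Magnani \cite{KM} proved both facts for curves. Magnani, Tyson and Vittone \cite{MTV} proved both for \emph{transversal} submanifolds, those whose degree is the largest one allowed by $p$ and $\G$, extending the negligibility theorems of \cite{Bal,Mag06}. They left open whether \eqref{equivalence} holds for all $C^1$ submanifolds.

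Later, Magnani \cite{Mag19} found exact area formulas for $C^1$ curves and for $C^1$ horizontal and transversal submanifolds. He also obtained the $C^1$ blow-up in step two, provided the candidate limit is a subgroup. Recently Corni, Essebei and Magnani \cite{CEM} proved the $C^1$ blow-up in the Engel group, and deduced the area formula for its $C^{1,\lambda}$ surfaces of degree $N\le4$ with $\lambda>(N-2)/N$. The general $C^1$ blow-up is described as open in \cite{CEM}. Negligibility in higher step is recorded as open, even for smooth submanifolds, in \cite[Section~3.3]{LD}.

We treat both problems in all homogeneous groups. For a $p$-dimensional subspace $\Pi$ of $\G$, in exponential coordinates, put
\[
\beta_{\cH}(\Pi)=\sup\{\cH^p_{|\cdot|}(S\cap\Pi): S\text{ closed},\ 0\in S,\ \diam S=1\},
\]
where $\cH^p_{|\cdot|}$ is the Euclidean area and the diameter refers to the homogeneous distance. Define $\beta_{\cS}(\Pi)$ in the same way, with closed balls $S$ only. Up to normalization, this is the spherical factor of \cite{Mag19}. Both numbers lie between two positive constants independent of $\Pi$.

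\begin{The}[Blow-up theorem]\label{T:blow}
Let $\Si$ be a $C^1$ submanifold of dimension $p$ and degree $N$ in a homogeneous group, and let $d_\Si(x)=N$. As $r\to0^+$, the submanifolds $\delta_{1/r}(x^{-1}\Si)$ converge locally in $C^1$ to a homogeneous subgroup $\Pi_\Si(x)$. It is the $p$-plane associated with the component of degree $N$ of a tangent $p$-vector at $x$. Moreover,
\begin{equation}\label{area}
\mu_\Si(E)=\int_E\beta_{\cH}(\Pi_\Si(x))\,d\cH^N(x)=\int_E\beta_{\cS}(\Pi_\Si(x))\,d\cS^N(x)
\end{equation}
for every Borel set $E\subset\Si\setminus\SC$.
\end{The}

Thus the blow-up theorem of \cite{MTV} needs no transversality. Negligibility behaves differently. For $\kappa>0$ write $\kappa=j+\lambda$, with $j$ an integer and $0<\lambda\le1$, and set $\sC^\kappa=C^{j,\lambda}_{\rm loc}$. For $\kappa\ge1$, a \emph{submanifold of class $\sC^\kappa$} is a $C^1$ submanifold with local parametrizations in $C^1\cap\sC^\kappa$. So $\kappa=1$ means $C^1$, and $\kappa=2$ means $C^{1,1}$. Given positive integers $p,\iota$ and $p\le N\le p\iota$, we define
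\[
b=\min\{\iota,\,N-p+1\},\qquad N_{q,m}=\max\{m+q-1,\ N-(p-q)\iota\},
\]
\begin{equation}\label{kappa}
\kappa_*=\kappa_*(p,N,\iota)=\max\Big\{\frac{qm}{N_{q,m}}:\ 1\le q\le p,\ 1\le m\le b\Big\},
\end{equation}
where $q$ and $m$ are integers.

\begin{The}[Negligibility theorem]\label{T:negl}
Let $p,N,\iota$ be as above.
\begin{enumerate}
\item If $\kappa\ge\kappa_*$, then every $\sC^\kappa$ submanifold $\Si$ of dimension $p$ and degree $N$ in a homogeneous group of step $\iota$ satisfies
\[
\cH^N(\SC)=0 .
\]
Hence \eqref{area} holds for all Borel sets $E\subset\Si$, \eqref{equivalence} holds, and $\dim_H\Si=N$.
\item If $1\le\kappa<\kappa_*$, then some stratified group of step $\iota$ contains a $\sC^\kappa$ submanifold $\Si$ of dimension $p$ and degree $N$ with $\dim_H\SC>N$. All the conclusions of \textup{(1)} fail for it.
\end{enumerate}
\end{The}

Since $N_{1,b}=b$ and $qm/(m+q-1)$ is nondecreasing in both variables, we have
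\[
1\le\kappa_*\le\frac{pb}{p+b-1}\le\frac{p\iota}{p+\iota-1}\le\min\{p,\iota\}.
\]
For $N\le p+\iota-1$ one finds $\kappa_*=p(N-p+1)/N$. Therefore the area formula holds for all $p$-dimensional $\sC^\kappa$ submanifolds of all groups of step $\iota$ if and only if
\[
\kappa\ge\frac{p\iota}{p+\iota-1}.
\]
For instance, $C^{1,1}$ suffices for surfaces in any step. For surfaces in step two the exact class is $C^{1,1/3}$, and the product of two copies of the first Heisenberg group contains a $C^1$ surface of degree $3$ and Hausdorff dimension $4$. For $p=2$, $\iota=3$ and $N\le4$ we get $\kappa_*=1+(N-2)/N$. This is the exponent of \cite{CEM}, now with the endpoint included and in every group of step three.

The optimality refers to the class of all groups of a given step. We do not determine the best exponent in each individual group, which may be smaller. In particular, the $C^1$ negligibility theorem of \cite{MTV} uses the dimensions of the layers, and it complements Theorem~\ref{T:negl}.

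Our last result gives the largest possible size of $\SC$ on both sides of the threshold. If $N=p$, then $\SC$ is empty. If $N>p$, then $b\ge2$ and we set
\begin{equation}\label{Delta}
\Delta(\kappa)=\max\Big\{\frac{qm}{\kappa}-N_{q,m}:\ 1\le q\le p,\ 2\le m\le b\Big\}.
\end{equation}
The terms with $m=1$ in \eqref{kappa} are at most $1$. So, for $\kappa\ge1$, we have $\Delta(\kappa)\le0$ exactly when $\kappa\ge\kappa_*$.

\begin{The}[Size of the characteristic set]\label{T:size}
Let $p<N\le p\iota$ and $\kappa\ge1$. Every $\sC^\kappa$ submanifold of dimension $p$ and degree $N$ in a homogeneous group of step $\iota$ satisfies
\begin{equation}\label{size}
\dim_H\SC\le N+\max\{-1,\Delta(\kappa)\}.
\end{equation}
For all such $p,N,\iota,\kappa$, equality is attained in a stratified group of step $\iota$.
\end{The}

The proofs start from a tangent frame $Y_1,\dots,Y_p$ like that of \cite[Lemma~3.1]{MV}. Its coefficients are minors of the tangent map, so the degree of $\Si$ forces many of them to vanish identically, even near points of lower degree. In Section~\ref{S:blow} this reduces the blow-up to the stability of an ordinary differential equation. In Section~\ref{S:negl} we bound from below the part of $\Si$ inside a small ball centred on $\SC$, by flowing along suitable vector fields. The difficulty is to keep the flows close to $\SC$ without mixing directions of different degrees. We adapt three classical ideas: Morse's decomposition of a zero set \cite{Morse}, the use of density points in the endpoint Morse--Sard theorems of Bates and Moreira \cite{Bates,Mor}, and Hartman's use of exterior derivatives to control flows of continuous vector fields \cite[Chapter~V]{Har}. The examples of Section~\ref{S:size} are graphs of maps of rank one, modelled on that of Kaufman \cite{Kau}.

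\section{Notation and preliminary results}

\subsection{Homogeneous groups and exponential coordinates}
The Lie algebra of $\G$ is $V_1\oplus\dots\oplus V_\iota$, with $[V_i,V_j]\subset V_{i+j}$ and $V_j=\{0\}$ for $j>\iota$. We call $\iota$ the step. The group is stratified if $V_1$ generates the algebra. Fix a basis $X_1,\dots,X_n$ with $X_l\in V_{d_l}$ and $d_1\le\dots\le d_n$, declare it orthonormal, and let $\omega_1,\dots,\omega_n$ be the dual left invariant forms. Exponential coordinates identify $\G$ and its Lie algebra with $\R^n$. The dilations are $\delta_rz=(r^{d_1}z_1,\dots,r^{d_n}z_n)$.

Let $M(z)$ be the matrix with columns $X_1(z),\dots,X_n(z)$. It is polynomial in $z$, and $M(0)=I$. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{M}
M(z)v-v\in\bigoplus_{i>j}V_i\quad(v\in V_j),\qquad M(sv)v=v\quad(v\in\R^n,\ s\in\R).
\end{equation}
Since dilations are automorphisms, $\delta_rM(z)=M(\delta_rz)\delta_r$.

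\subsection{Metric facts}
We fix a continuous left invariant distance $d$ satisfying $d(\delta_rx,\delta_ry)=r\,d(x,y)$, and denote its open balls by $B(x,r)$. The measures $\cH^s$ and $\cS^s$ are built with the gauge $(\diam S)^s$, and $\dim_H$ refers to $d$. Lebesgue measure is $\cL^p$.

For every $K$ there is $C$ such that each $C^1$ curve $\xi:[0,T]\to\G$ satisfies
\begin{equation}\label{length}
\int_0^T|\omega_l(\dot\xi)|\,dt\le Kr^{d_l}\ \text{ for all }l\quad\Longrightarrow\quad d(\xi(0),\xi(T))\le Cr .
\end{equation}
Indeed, after a translation and a dilation we have $\xi(0)=0$ and $r=1$. Then $\xi$ stays in the closed ball of radius $nK$ of a left invariant Riemannian metric, and this ball is compact.

We use two known facts on a finite Borel measure $\mm$ on $\G$. The first follows at once from \cite[2.10.19(3)]{Fed}.

\begin{Lem}\label{L:density}
Let $E\subset\G$ and $D(z)=\limsup_{r\to0^+}r^{-s}\mm(B(z,r))$. If $D=\infty$ on $E$, or if $D>0$ on $E$ and $\mm(E)=0$, then $\cH^s(E)=0$.
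\end{Lem}

The second is the measure-theoretic area formula of \cite{Mag15}, specialized to $\G$.

\begin{The}[Magnani]\label{T:mag}
Let $\cF$ be the family of closed sets and $\psi=\cH^N$, or let $\cF$ be the family of closed balls and $\psi=\cS^N$. Put
\[
\Theta(x)=\lim_{\ep\to0^+}\sup\Big\{\frac{\mm(S)}{(\diam S)^N}: x\in S\in\cF,\ 0<\diam S<\ep\Big\}.
\]
Then $\Theta$ is a Borel function, and $\mm(E)=\int_E\Theta\,d\psi$ for every Borel set $E$ on which $0<\Theta<\infty$.
\end{The}

\subsection{Degrees and adapted frames}
Submanifolds are embedded and have no boundary. Let $I_p$ be the set of multi-indices $\alpha=(\alpha_1<\dots<\alpha_p)$ with entries in $\{1,\dots,n\}$. Write $d(\alpha)=\sum_id_{\alpha_i}$ and $\omega_\alpha=\omega_{\alpha_1}\wedge\dots\wedge\omega_{\alpha_p}$. Then
\[
d_\Si(x)=\max\{d(\alpha):\omega_\alpha|_{T_x\Si}\ne0\},\qquad N=\max_\Si d_\Si .
\]
The set $\Si\setminus\SC$ is open in $\Si$. The component of degree $N$ of a $p$-vector $\tau$ is
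\[
(\tau)_N=\sum_{d(\alpha)=N}\omega_\alpha(\tau)\,X_{\alpha_1}\wedge\dots\wedge X_{\alpha_p},
\]
which we regard as a $p$-vector of $\R^n$.

For $\alpha\in I_p$ with $d(\alpha)\le N$ we set
\[
\Si_\alpha=\{x\in\Si: d_\Si(x)=d(\alpha),\ \omega_\alpha|_{T_x\Si}\ne0\},
\]
so that $\SC$ is the union of the sets $\Si_\alpha$ with $d(\alpha)<N$. We associate with $\alpha$ the two nondecreasing sequences
\[
\sigma_i=d_{\alpha_i},\qquad \bs_i=\min\{\iota,\ \sigma_i+N-d(\alpha)\},\qquad i=1,\dots,p .
\]
They satisfy
\begin{equation}\label{sigmas}
\sigma_i\le\bs_i\le\bs_1+\sigma_i-\sigma_1 .
\end{equation}

An \emph{$\alpha$-chart} is a local $C^1$ parametrization $f:U\to\Si$, with $U\subset\R^p$ bounded and open, such that the forms $\theta_i=f^*\omega_{\alpha_i}$ are a coframe on $U$. Countably many $\alpha$-charts cover $\Si_\alpha$. Given one, let $Y_1,\dots,Y_p$ be the frame dual to $\theta_1,\dots,\theta_p$, and define
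\[
A_{li}=(f^*\omega_l)(Y_i),\qquad h=(A_{li})_{d_l>\sigma_i}.
\]
Thus $A$ is an $n\times p$ matrix function, and the vector function $h$ collects some of its entries. All these objects are continuous. They are of class $\sC^{\kappa-1}$ if $f\in\sC^\kappa$ and $\kappa>1$.

\begin{Lem}\label{L:frame}
In an $\alpha$-chart, $h=0$ on $f^{-1}(\Si_\alpha)$. If $d_l>\bs_i$, then $A_{li}=0$ on all of $U$.
\end{Lem}

\begin{proof}
Replace the $i$-th factor of $\theta_1\wedge\dots\wedge\theta_p$ by $f^*\omega_l$, and evaluate on $(Y_1,\dots,Y_p)$. The result is $A_{li}$. The new form is either zero or $\pm f^*\omega_{\alpha'}$, with $d(\alpha')=d(\alpha)-\sigma_i+d_l$. Hence $A_{li}(y)=0$ whenever $d_l>\sigma_i+d_\Si(f(y))-d(\alpha)$. Both claims follow.
\end{proof}

\begin{Lem}\label{L:arc}
In an $\alpha$-chart, let $Z$ be a continuous vector field near $x\in U$ with values in the span of $Y_1,\dots,Y_i$. There are a neighbourhood of $x$ and a constant $C$ with the following property. If $0<r\le1$ and $\xi:[0,T]\to U$ is an integral curve of $\pm Z$ in that neighbourhood, with
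\[
T\le r^{\sigma_i}\qquad\text{and}\qquad T\sup|h\circ\xi|\le r^{\bs_i},
\]
then $d(f(\xi(0)),f(\xi(T)))\le Cr$.
\end{Lem}

\begin{proof}
Near $x$ we have $|(f^*\omega_l)(Z)|\le C\sum_{j\le i}|A_{lj}|$. We integrate along $\xi$. If $d_l\le\sigma_i$, the integral is at most $CT\le Cr^{d_l}$. If $\sigma_i<d_l\le\bs_i$, all the $A_{lj}$ involved are components of $h$, so the integral is at most $Cr^{\bs_i}\le Cr^{d_l}$. If $d_l>\bs_i$, it vanishes by Lemma~\ref{L:frame}. Now apply \eqref{length} to $f\circ\xi$.
\end{proof}

\section{Blow-up at points of maximum degree}\label{S:blow}

\begin{proof}[Proof of Theorem~\ref{T:blow}]
By left invariance we may take $x=0$. Choose $\alpha$ with $0\in\Si_\alpha$, so that $d(\alpha)=N$ and $\bs_i=\sigma_i$. Let $\pi(z)=(z_{\alpha_1},\dots,z_{\alpha_p})$. Since $\omega_l=\dd z_l$ at the origin, there is an $\alpha$-chart $f$ with $f(0)=0$ and $\pi\circ f=\mathrm{id}$. In this chart $Y_i(0)=\partial_i$.

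\emph{Step 1. Convergence.} Put $\Lambda_rt=(r^{\sigma_1}t_1,\dots,r^{\sigma_p}t_p)$ and $f_r=\delta_{1/r}\circ f\circ\Lambda_r$. Then $\pi\circ f_r=\mathrm{id}$. Inside any fixed compact set, the image of $f_r$ coincides with $\delta_{1/r}\Si$ for small $r$. The range of $Df_r(t)$ is that of $M(f_r(t))A_r(t)$, where
\[
(A_r(t))_{li}=r^{\sigma_i-d_l}A_{li}(\Lambda_rt).
\]
The entries with $d_l>\sigma_i$ vanish by Lemma~\ref{L:frame}. So $A_r$ converges locally uniformly to the constant matrix $L$ given by $L_{li}=A_{li}(0)$ if $d_l=\sigma_i$, and $L_{li}=0$ otherwise. We have $\pi L=I$. The $i$-th column $v_i$ of $L$ lies in $V_{\sigma_i}$, and
\begin{equation}\label{top}
(\partial_1f(0)\wedge\dots\wedge\partial_pf(0))_N=v_1\wedge\dots\wedge v_p .
\end{equation}
Let $\Pi=L(\R^p)$. This subspace is invariant under dilations.

By \eqref{M}, the matrix $\pi M(z)L$ is triangular with unit diagonal. Hence
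\[
G(z)=M(z)L\,(\pi M(z)L)^{-1}
\]
is smooth on $\R^n$. Since $\pi Df_r=I$, we have $Df_r=M(f_r)A_r(\pi M(f_r)A_r)^{-1}$. As $|t|\le|f_r(t)|$, it follows that for every $R$
\begin{equation}\label{ode}
\sup\{|Df_r(t)-G(f_r(t))|:\ |f_r(t)|\le R\}\longrightarrow0\qquad\text{as }r\to0^+ .
\end{equation}
Let $t$ vary in a bounded set, and take $R>1+\sup|Lt|$. By \eqref{M} we have $M(sLt)Lt=Lt$, whence $\pi M(sLt)Lt=t$ and $G(sLt)t=Lt$. Thus $s\mapsto sLt$ solves
\[
\dot z=G(z)t,\qquad z(0)=0 .
\]
By \eqref{ode}, the curve $s\mapsto f_r(st)$, $0\le s\le1$, solves the same equation up to a uniformly small error, as long as it stays in $\{|z|\le R\}$. Gronwall's inequality shows that it does stay there for small $r$, and that $f_r(t)\to Lt$ uniformly. Then \eqref{ode} gives $Df_r(t)\to G(Lt)$ locally uniformly. We conclude that $f_r\to L$ in $C^1_{\rm loc}$ and that $G(Lt)=L$ for all $t$.

The last identity implies $M(z)\Pi=\Pi$ for $z\in\Pi$. In other words, the left invariant fields whose value at $0$ is in $\Pi$ are tangent to the submanifold $\Pi$. So are their brackets. Hence $\Pi$ is a subalgebra, and therefore a homogeneous subgroup.

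\emph{Step 2. The measure.} Let $\mu_r(E)=r^{-N}\mu_\Si(\delta_rE)$, and let $J$ be the integrand in \eqref{intrinsic}. Since $\det\Lambda_r=r^N$, for $\phi\in C_c(\G)$ and small $r$ we have
\[
\int\phi\,d\mu_r=\int\phi(f_r(t))\,J(\Lambda_rt)\,dt\longrightarrow J(0)\int\phi(Lt)\,dt=\int_\Pi\phi\,d\cH^p_{|\cdot|}.
\]
Here the integrands vanish outside $\pi(\operatorname{spt}\phi)$, and the last equality follows from \eqref{top}. Thus $\mu_r$ converges weakly$^*$ to $\mu_0=\cH^p_{|\cdot|}\res\Pi$.

Let $\cF$ be either family of Theorem~\ref{T:mag}, and let $\beta$ be the corresponding factor. We claim that the density of $\mu_\Si$ is $\Theta(0)=\beta(\Pi)$. Suppose that $0\in S_j\in\cF$ and $0<r_j=\diam S_j\to0$. A subsequence of $\delta_{1/r_j}S_j$ converges in the Hausdorff distance to some $S\in\cF$ with $0\in S$ and $\diam S=1$. Along it,
\[
\limsup_j r_j^{-N}\mu_\Si(S_j)=\limsup_j\mu_{r_j}(\delta_{1/r_j}S_j)\le\mu_0(S)\le\beta(\Pi).
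\]
Conversely, any $S\in\cF$ with $0\in S$ and $\diam S=1$ lies in the interior of some $S'\in\cF$ with $\diam S'\le1+\ep$. Then $\liminf_{r\to0}\mu_r(S')\ge\mu_0(S)$, so the sets $\delta_rS'$ give $\Theta(0)\ge(1+\ep)^{-N}\mu_0(S)$. This proves the claim.

Formula \eqref{area} follows from Theorem~\ref{T:mag}, applied to the restrictions of $\mu_\Si$ to relatively compact open subsets of $\Si\setminus\SC$.
\end{proof}

\begin{rem}
By homogeneity, $\mu_0$ vanishes on metric spheres centred at $0$. Hence
\[
\lim_{r\to0^+}r^{-N}\mu_\Si(B(x,r))=\cH^p_{|\cdot|}\big(\Pi_\Si(x)\cap B(0,1)\big).
\]
Since $\mu_\Si$ has a continuous density with respect to any Riemannian surface measure, this extends the density formula of \cite[Theorem~1.1]{MTV} to all points of maximum degree.
\end{rem}

\section{Negligibility of lower degree points}\label{S:negl}

The first part of Theorem~\ref{T:negl} and the bound \eqref{size} both come from the following estimate.

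\begin{Pro}\label{P:main}
Let $\Si$ be a $\sC^\kappa$ submanifold of degree $N$, with $\kappa\ge1$. Let $\alpha\in I_p$ satisfy $d(\alpha)\le N$, and put
\[
s_\alpha=\sum_{i=1}^p\max\Big\{\sigma_i,\frac{\bs_i}{\kappa}\Big\}.
\]
If $s\ge s_\alpha$ and $s>d(\alpha)$, then $\cH^s(\Si_\alpha)=0$.
\end{Pro}

We first prove two Euclidean lemmata. A vector field near $x\in\R^p$ is called \emph{admissible} if it belongs to the frame dual to a coframe $\eta_1,\dots,\eta_p$ in which each $\eta_i$ is the pull-back of a smooth $1$-form by a $C^1$ map. Such a field may be merely continuous.

\begin{Lem}\label{L:flow}
Let $Z_1,\dots,Z_p$ be admissible near $x$, possibly for different coframes, and linearly independent at $x$. Fix an ordering of the indices. There is a bi-Lipschitz map $\Psi$ from a neighbourhood of $0\in\R^p$ into $\R^p$ such that $\Psi(t)$ is the endpoint of a path that starts at $x$ and follows, in the given order, an integral curve of each $Z_i$ for the time $t_i$. These paths shrink to $x$ as $t\to0$.
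\end{Lem}

\begin{proof}
Recall that a map is strictly differentiable at a point, with differential $L$, if its difference with $L$ has arbitrarily small Lipschitz constant on small neighbourhoods of the point. Let $Z$ be admissible. We construct a map $\varphi(t,y)$ near $(0,x)$, with $\varphi(0,y)=y$ and $\partial_t\varphi=Z(\varphi)$, that is strictly differentiable at $(0,x)$ with differential $(t,v)\mapsto tZ(x)+v$.

Mollify the $C^1$ maps that define the coframe $\eta$. Since pull-back commutes with $\dd$, on a closed ball around $x$ we obtain smooth coframes $\eta^j$ converging uniformly to $\eta$, with $\dd\eta^j$ uniformly bounded. Viewed as matrices, the $\eta^j$ and their inverses are uniformly bounded and equicontinuous. Let $Z^j\to Z$ be the corresponding dual fields. Their flows $\varphi^j_t$ are defined on a common neighbourhood of $(0,x)$, and $|\varphi_t^j(y)-y|\le C|t|$.

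The matrix of $(\varphi^j_t)^*\eta^j$ is $\Omega^j=\eta^j(\varphi^j_t)D\varphi^j_t$. The functions $\eta^j_i(Z^j)$ are constant, so Cartan's formula gives
\[
\partial_t(\varphi^j_t)^*\eta^j_i=(\varphi^j_t)^*\big(\dd\eta^j_i(Z^j,\cdot)\big).
\]
Hence $|\partial_t\Omega^j|\le C|D\varphi_t^j|\le C'|\Omega^j|$, and $|\Omega^j(t,y)-\eta^j(y)|\le C''|t|$. By equicontinuity, $D\varphi^j_t(y)-I$ and $\partial_t\varphi^j_t(y)-Z^j(x)$ tend to $0$ as $(t,y)\to(0,x)$, uniformly in $j$. A uniform limit of a subsequence of the flows is the required map $\varphi$.

Composing these maps for $Z_1,\dots,Z_p$ in the given order defines $\Psi$. It is strictly differentiable at $0$, with invertible differential $t\mapsto\sum_it_iZ_i(x)$. Hence it is bi-Lipschitz near $0$.
\end{proof}

The next lemma is a version of Morse's decomposition. It records the smoothness of each equation satisfied by a set, and controls functions on a neighbourhood of the corresponding thickness.

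\begin{Lem}\label{L:morse}
Let $\lambda>0$ and $\Gamma=\{\lambda,\lambda-1,\lambda-2,\dots\}\cap(0,\infty)$. Let $\cN$ be a $\sigma$-ideal of subsets of an open set $U\subset\R^p$, and let $E_0\subset U$, $E_0\notin\cN$. There are
\begin{itemize}
\item a set $E\subset E_0$ with $E\notin\cN$, and an open set $V$ with $E\subset V\subset U$,
\item an integer $0\le k\le p$ and exponents $\gamma_1\ge\dots\ge\gamma_k>1$ in $\Gamma$,
\item functions $g_\nu\in\sC^{\gamma_\nu}(V)$, $1\le\nu\le k$, vanishing on $E$, whose differentials are linearly independent at every point of $V$,
\end{itemize}
with the following property. Put
\[
P(x,\rho)=\{y\in V:\ |y-x|\le\rho,\ |g_\nu(y)|\le\rho^{\gamma_\nu}\text{ for all }\nu\}.
\]
If $\gamma\in\Gamma$ and $u$ is a $\sC^\gamma$ function on an open subset of $V$, then
\begin{equation}\label{morse}
\sup_{P(x,\rho)}|u|=O(\rho^\gamma)\quad\text{as }\rho\to0^+
\end{equation}
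for $\cN$-almost every $x\in E\cap\{u=0\}$. The implied constant may depend on $x$.
\end{Lem}

\begin{proof}
Consider all data as in the three items. One choice is $E=E_0$, $V=U$, $k=0$. The sum $\sum_\nu\gamma_\nu$ takes finitely many values, and we choose data that maximize it.

If $\gamma>1$ and $u$ is as in the statement, we claim that
\begin{equation}\label{span}
\dd u(x)\in\operatorname{span}\{\dd g_\nu(x):\gamma_\nu\ge\gamma\}\quad\text{for $\cN$-almost every }x\in E\cap\{u=0\}.
\end{equation}
Otherwise there is a subset of $E\cap\{u=0\}$, not in $\cN$, on which one of two things happens. Either $\dd u$ is independent of $\dd g_1,\dots,\dd g_k$, or it is a combination of them with a nonzero coefficient at a fixed index $\nu$ such that $\gamma_\nu<\gamma$. In the first case we add $u$ to the list, and in the second we replace $g_\nu$ by $u$. We pass to that subset and to the open set where the new differentials are independent, and we reorder the list. The sum of the exponents has increased, a contradiction.

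We prove \eqref{morse} by induction on $\gamma\in\Gamma$. For $\gamma\le1$ it is H\"older continuity. Let $\gamma>1$. Cover the domain of $u$ by countably many open sets, on each of which the $\dd g_\nu$ with $\gamma_\nu\ge\gamma$ are completed to a coframe by some coordinate forms $\dd y_j$, $j\in J$. On such a set,
\[
\dd u=\sum_{\gamma_\nu\ge\gamma}c_\nu\,\dd g_\nu+\sum_{j\in J}u_j\,\dd y_j ,
\]
with coefficients in $\sC^{\gamma-1}$. By \eqref{span} and the inductive hypothesis, $\cN$-almost every $x\in E\cap\{u=0\}$ in this set satisfies $\sup_{P(x,\rho)}|u_j|=O(\rho^{\gamma-1})$ for all $j\in J$.

Fix such an $x$, and complete $g_1,\dots,g_k$ to a $C^1$ coordinate system near $x$. For small $\rho$, join $x$ to $y\in P(x,\rho)$ by a segment in these coordinates. This curve has length at most $C\rho$, it lies in $P(x,C\rho)$, and each $g_\nu$ is monotone along it. Integrating $\dd u$, we get
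\[
|u(y)|\le C\sum_{\gamma_\nu\ge\gamma}|g_\nu(y)|+C\rho\cdot\rho^{\gamma-1}\le C'\rho^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Fix an $\alpha$-chart $f:U\to\Si$ of class $\sC^\kappa$. By Lemma~\ref{L:frame}, it suffices to show that $\cH^s(f(\{h=0\}))=0$. Set $\lambda=\kappa-1$ and $\mm=f_\#(\cL^p\res U)$. The numbers $w_i=\max\{\sigma_i,\bs_i/\kappa\}+(s-s_\alpha)/p$ satisfy
\begin{equation}\label{w}
w_1\le\dots\le w_p,\qquad w_i\ge\sigma_i,\qquad\kappa w_i\ge\bs_i,\qquad\sum_iw_i=s .
\end{equation}

\emph{Step 1. Flat points.} Call a zero $x$ of $h$ \emph{flat} if $h(y)=o(|y-x|^\lambda)$ as $y\to x$. We show that the image of the set of flat points is $\cH^s$-negligible.

Since $s>d(\alpha)$, there is an index $j$ with $w_j>\sigma_j$. Fix a flat point $x$ and $K\ge1$. Put $T_j=Kr^{w_j}$, and $T_i=r^{w_i}$ for $i\ne j$. Apply Lemma~\ref{L:flow} to $Y_p,Y_{p-1},\dots,Y_1$, in this order, and let $|t_i|\le T_i$. As the $w_i$ are nondecreasing, the arc tangent to $Y_i$ stays within distance $CKr^{w_i}$ of $x$. On it,
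\[
T_i\sup|h|=o(r^{\kappa w_i})=o(r^{\bs_i}).
\]
Also $T_i\le r^{\sigma_i}$ for small $r$. By Lemma~\ref{L:arc}, $f(\Psi(t))\in B(f(x),Cr)$ once $r$ is small enough, depending on $K$. Therefore
\[
\mm(B(f(x),Cr))\ge c\prod_iT_i=cKr^s ,
\]
where $c,C>0$ do not depend on $K$. So $r^{-s}\mm(B(f(x),r))\to\infty$, and Lemma~\ref{L:density} applies.

If $\kappa=1$, every zero of $h$ is flat and the proof is complete. Assume from now on that $\lambda>0$. The differential of a $C^1$ function vanishes $\cL^p$-almost everywhere on its zero set. Hence almost every zero $x$ of $h$ is a density point of the relatively closed set $F$ on which $h$ and all its derivatives of order less than $\lambda$ vanish. At such a point $\operatorname{dist}(y,F)=o(|y-x|)$. Taylor's formula at a point of $F$ nearest to $y$ gives $|h(y)|\le C\operatorname{dist}(y,F)^\lambda$, so $x$ is flat.

Thus the set $E_0$ of zeros of $h$ that are not flat satisfies $\cL^p(E_0)=0$. Let $\cN$ be the $\sigma$-ideal of subsets of $U$ whose image under $f$ is $\cH^s$-negligible. We suppose that $E_0\notin\cN$ and seek a contradiction. Take $E,V,g_\nu,\gamma_\nu$ from Lemma~\ref{L:morse}. Its conclusion persists when $E$ and $V$ are made smaller. We shall do this finitely many times, always keeping $E\notin\cN$.

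\emph{Step 2. Exchanging forms.} We choose distinct indices $i_1,\dots,i_k$, and successively replace $\theta_{i_\nu}$ by $\dd g_\nu$ in the coframe $\theta_1,\dots,\theta_p$. Suppose that the first $\nu-1$ replacements have produced a coframe on $V$. Expand $\dd g_\nu$ in it:
\begin{equation}\label{expand}
\dd g_\nu=\sum_{\nu'<\nu}c_{\nu\nu'}\,\dd g_{\nu'}+\sum_{j=1}^pu_{\nu j}\,\theta_j ,
\end{equation}
where $u_{\nu j}=0$ for $j\in\{i_1,\dots,i_{\nu-1}\}$. The coefficients are in $\sC^{\gamma_\nu-1}$, because $\gamma_{\nu'}\ge\gamma_\nu$ and $\theta_j\in\sC^\lambda$. At each point some $u_{\nu j}$ is nonzero. Shrink $E$ so that the least such $j$ is the same at all its points, and call it $i_\nu$. Shrink $V$ so that $u_{\nu i_\nu}\ne0$ on $V$. Replacing $\theta_{i_\nu}$ by $\dd g_\nu$ again gives a coframe.

We call $i_1,\dots,i_k$ the \emph{bound} indices, and the others \emph{free}. The final coframe $\eta_1,\dots,\eta_p$ has $\eta_{i_\nu}=\dd g_\nu$, and $\eta_i=\theta_i$ for free $i$.

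The function $h$ vanishes on $E$, and so does $u_{\nu j}$ for $j<i_\nu$. By Lemma~\ref{L:morse}, after removing a set of $\cN$, every $x\in E$ satisfies
\begin{equation}\label{small}
\sup_{P(x,\rho)}|h|=O(\rho^\lambda),\qquad\sup_{P(x,\rho)}|u_{\nu j}|=O(\rho^{\gamma_\nu-1})\quad(j<i_\nu).
\end{equation}
Finally, we localize so that $g_1,\dots,g_k$ are part of a bi-Lipschitz coordinate system on $V$. Then the sets $W_\rho=\{y\in V:|g_\nu(y)|\le\rho^{\gamma_\nu}\text{ for all }\nu\}$ satisfy
\begin{equation}\label{W}
\cL^p(W_\rho)\le C\rho^{\gamma_1+\dots+\gamma_k}.
\end{equation}

\emph{Step 3. The vector fields.} Fix $x\in E$. In this step and the next, constants may depend on $x$. We claim that, for each $i$,
\begin{equation}\label{mixed}
\eta_1,\dots,\eta_{i-1},\theta_i,\dots,\theta_p
\end{equation}
is a coframe at $x$, and hence near $x$. Let $v$ be a vector at $x$ annihilated by these forms. Then $\dd g_\nu(v)=0$ for all $\nu$, by induction on $\nu$. Indeed, if $i_\nu<i$ this is assumed. If $i_\nu\ge i$ it follows from \eqref{expand}, since $u_{\nu j}(x)=0$ for $j<i$ and $\theta_j(v)=0$ for $j\ge i$. So all the $\eta_j$ annihilate $v$, and $v=0$.

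Let $Z_i$ be the $i$-th field of the frame dual to \eqref{mixed}. It is admissible, and $Z_i-Y_i$ lies in the span of $Y_1,\dots,Y_{i-1}$. In particular, $Z_1,\dots,Z_p$ are independent. Put $e_i=1$ if $i$ is free, and $e_i=\gamma_\nu$ if $i=i_\nu$. For all $i,\nu$ and small $\rho$ we have
\begin{equation}\label{drift}
\rho^{e_i}|\dd g_\nu(Z_i)|\le C\rho^{\gamma_\nu}\qquad\text{on }P(x,\rho).
\end{equation}
We check this by induction on $\nu$. If $i_\nu<i$, then $\dd g_\nu(Z_i)=0$. If $i_\nu=i$, then $e_i=\gamma_\nu$ and $\dd g_\nu(Z_i)$ is bounded. If $i_\nu>i$, only the indices $j\le i<i_\nu$ contribute to the last sum of \eqref{expand} evaluated on $Z_i$. By \eqref{small} and the inductive hypothesis,
\[
\rho^{e_i}|\dd g_\nu(Z_i)|\le C\sum_{\nu'<\nu}\rho^{\gamma_{\nu'}}+C\rho^{e_i+\gamma_\nu-1}\le C'\rho^{\gamma_\nu}.
\]

\emph{Step 4. A lower bound in small balls.} For $0<r<1$ define scales $\rho_i$ and times $T_i$ by
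\[
\begin{array}{lll}
\rho_i=r^{w_i},&T_i=r^{w_i}&\text{if $i$ is free},\\[2pt]
\rho_i=r^{w_1},&T_i=r^{e_iw_1+\sigma_i-\sigma_1}\quad&\text{if $i$ is bound}.
\end{array}
\]
In both cases
\begin{equation}\label{times}
T_i\le\rho_i^{e_i}\le\rho_i,\qquad T_i\le r^{\sigma_i},\qquad T_i\rho_i^\lambda\le r^{\bs_i}.
\end{equation}
For free $i$ this follows from \eqref{w}. For bound $i$ we use $e_iw_1\ge\sigma_1$ and, by \eqref{sigmas},
\[
(e_i+\lambda)w_1+\sigma_i-\sigma_1\ge\kappa w_1+\sigma_i-\sigma_1\ge\bs_1+\sigma_i-\sigma_1\ge\bs_i .
\]

Apply Lemma~\ref{L:flow} to the $Z_i$, taking first the free indices in decreasing order and then the bound ones. The scales $\rho_i$ are nondecreasing in this order. Let $|t_i|\le\ep T_i$, where $\ep\in(0,1)$ is small and independent of $r$.

For small $r$, the arc tangent to $Z_i$ stays in $P(x,\rho_i)$. To see this, suppose that it holds for the preceding arcs, and for the present arc up to a point $y$. Summing over these arcs and using \eqref{drift} and \eqref{times}, we get
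\[
|y-x|\le pC\ep\rho_i,\qquad|g_\nu(y)|\le pC\ep\rho_i^{\gamma_\nu}\quad\text{for all }\nu .
\]
If $pC\ep<1$, then $y$ is interior to $P(x,\rho_i)$, so the arc cannot leave this set.

In particular, $\Psi(t)\in W_{r^{w_1}}$. By \eqref{small} and \eqref{times}, each arc satisfies the hypotheses of Lemma~\ref{L:arc} if $\ep$ is small enough. Hence $f(\Psi(t))\in B(f(x),Cr)$. Since $\Psi$ is bi-Lipschitz, for all small $r$ we obtain
\begin{equation}\label{lower}
\cL^p\big(W_{r^{w_1}}\cap f^{-1}(B(f(x),Cr))\big)\ge c\prod_iT_i=c\,r^{s'}\,r^{w_1(\gamma_1+\dots+\gamma_k)},
\end{equation}
where
\[
s'=\sum_{i\text{ free}}w_i+\sum_{i\text{ bound}}(\sigma_i-\sigma_1)\le s-k .
\]

\emph{Step 5. Conclusion.} If $k=0$, then \eqref{lower} shows that $\mm$ has positive $s$-dimensional upper density at every point of $f(E)$. As $\mm(f(E))=\cL^p(E)=0$, Lemma~\ref{L:density} gives $E\in\cN$.

Let $k\ge1$. For an integer $j\ge2$, let $E_j$ be the set of those $x\in E$ for which \eqref{lower} holds with $C=j$ and $c=1/j$ for all $r<1/j$. These sets cover $E$. By \eqref{W} and \eqref{lower}, a disjoint family of balls $B(f(x),jr)$ with $x\in E_j$ has at most $C_jr^{-s'}$ members. Taking a maximal family, we cover $f(E_j)$ by at most $C_jr^{-s'}$ balls of radius $2jr$. Since $s'<s$, it follows that $\cH^s(f(E_j))=0$. Again $E\in\cN$.

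In both cases we have reached a contradiction.
\end{proof}

It remains to compare $s_\alpha$ with $N$.

\begin{Lem}\label{L:count}
If $d(\alpha)<N$, then $s_\alpha\le N+\max\{-1,\Delta(\kappa)\}$.
\end{Lem}

\begin{proof}
Let $J=\{i:\bs_i/\kappa>\sigma_i\}$ and $q=\#J$. If $q=0$, then $s_\alpha=d(\alpha)\le N-1$. Otherwise put
\[
N'=N-\sum_{i\notin J}\sigma_i=N-d(\alpha)+\sum_{i\in J}\sigma_i,\qquad m=\min\{\iota,\ N'-q+1\}.
\]
The two expressions for $N'$ give
\[
\max\{q+1,\ N-(p-q)\iota\}\le N'\le N-(p-q).
\]
Also $\iota\ge2$, because $p<N\le p\iota$. Hence $2\le m\le b$ and $N'\ge N_{q,m}$. For $i\in J$ we have $\sigma_i+N-d(\alpha)\le N'-(q-1)$, so $\bs_i\le m$. Therefore
\[
s_\alpha\le N-N'+\frac{qm}{\kappa}\le N+\Delta(\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:negl}\,(1)]
If $N=p$, then $\SC=\emptyset$. Otherwise $\Delta(\kappa)\le0$. By Lemma~\ref{L:count}, Proposition~\ref{P:main} applies with $s=N$ to each $\alpha$ with $d(\alpha)<N$. Thus $\cH^N(\SC)=0$, and then $\cS^N(\SC)=0$. By definition, $\mu_\Si(\SC)=0$ as well. Theorem~\ref{T:blow} now gives \eqref{area} on all Borel subsets of $\Si$, and \eqref{equivalence} follows. Since $\mu_\Si$ is nonzero and $\sigma$-finite, $\dim_H\Si=N$.
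\end{proof}

\begin{rem}
The group structure enters the proof of Proposition~\ref{P:main} only through \eqref{length}. That estimate holds locally in every smooth equiregular Carnot--Carath\'eodory manifold, for the coframe dual to an adapted frame of commutators \cite{NSW}. So the equality $\cH^N(\SC)=0$ for $\kappa\ge\kappa_*$, and the bound \eqref{size}, also hold in that setting.
\end{rem}

\section{Size of the characteristic set and sharpness}\label{S:size}

The examples rely on the following variant of Kaufman's construction \cite{Kau}.

\begin{Lem}\label{L:kaufman}
Let $q\ge1$ be an integer and let $\kappa\ge1$. There are a compactly supported map $u:\R^q\to\R^q$ in $C^1\cap\sC^\kappa$, and compact sets $F\subset\R^q$ and $K\subset\R$, such that
\[
\operatorname{rank}Du\le1\ \text{ on }\R^q,\qquad Du=0\ \text{ on }F,\qquad u(F)=K^q .
\]
Moreover, $K$ carries a probability measure $\mm$ with $\mm(I)\le C_t|I|^t$ for all intervals $I$ and all $0<t<1/\kappa$.
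\end{Lem}

\begin{proof}
Put $\ell_j=2^{-j}(1+\frac1{j+1})$, so that $\frac12\ell_{j-1}-\ell_j=2^{-j}/(j(j+1))$. Generation $0$ consists of one closed cube of side $\ell_0$. Cut each cube of generation $j-1$ into $2^q$ congruent cubes $\widehat Q$, and label them by the vectors of $\{0,1\}^q$. The concentric closed cubes $Q\subset\widehat Q$ of side $\ell_j$ form generation $j$. We write $v_Q$ for the label of $\widehat Q$. Let $F$ be the set of points that lie in a cube of every generation.

For $Q$ of generation $j\ge1$, choose $\chi_Q\in C_c^\infty(\operatorname{int}\widehat Q)$ equal to $1$ near $Q$, with $|D^i\chi_Q|\le C_i(2^jj^2)^i$ for all $i$. Define
\[
\ep_j=j^{-2}(2^jj^2)^{-\kappa},\qquad u=\sum_{j\ge1}\ep_j\sum_{Q\text{ of generation }j}\chi_Q\,v_Q .
\]
The $j$-th term has $C^1$ and $\sC^\kappa$ norms $O(j^{-2})$, so $u\in C^1\cap\sC^\kappa$. The sets $\operatorname{int}\widehat Q\setminus Q$, over all generations, are pairwise disjoint and do not meet $F$. Hence at each point at most one $D\chi_Q$ is nonzero, and on $F$ none is. This proves the claims on $Du$. Clearly $u(F)=K^q$, where
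\[
K=\Big\{\sum_{j\ge1}\ep_jc_j:\ c_j\in\{0,1\}\Big\}.
\]

Let $\mm$ be the law of this sum when the digits are independent and uniform. Since $\ep_{j+1}\le\ep_j/2$, the $2^j$ partial sums of length $j$ are $\ep_j$-separated, and the remainders lie in $[0,\ep_j]$. So $\ep_{j+1}<|I|\le\ep_j$ implies $\mm(I)\le3\cdot2^{-j}\le C_t\ep_{j+1}^t\le C_t|I|^t$ for $0<t<1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:size}]
Let $s>N+\max\{-1,\Delta(\kappa)\}$. By Lemma~\ref{L:count} and Proposition~\ref{P:main}, $\cH^s(\Si_\alpha)=0$ whenever $d(\alpha)<N$. This proves \eqref{size}. We turn to the examples.

\emph{Step 1. The group.} Consider the Lie algebra with basis $X$ and $E_{j,a}$, where $1\le j\le2p$ and $1\le a\le\iota$, whose only nonzero brackets are
\[
[X,E_{j,a}]=-[E_{j,a},X]=E_{j,a+1}\qquad(a<\iota).
\]
It is stratified of step $\iota$, with $X\in V_1$ and $E_{j,a}\in V_a$. Let $1\le q\le p$ and $a_1,\dots,a_p,m\in\{1,\dots,\iota\}$, and put $a_{p+1}=\dots=a_{p+q}=m$. The vectors $E_{j,a_j}$, $j\le p+q$, span an abelian homogeneous subgroup, which we identify with $\R^{p+q}$. On it, $d(z,z')$ is comparable with $\max_j|z_j-z_j'|^{1/a_j}$. The form dual to $E_{j,a_j}$ restricts to $\dd z_j$, and the other forms of the dual basis restrict to zero.

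Let $u:\R^q\to\R^q$ be a nonzero, compactly supported map in $C^1\cap\sC^\kappa$ with $\operatorname{rank}Du\le1$. Suppose that $a_1<m$ and $a_1=\min\{a_1,\dots,a_q\}$. Consider the graph
\[
\Si=\{(y,u(y_1,\dots,y_q)):y\in\R^p\}\subset\R^{p+q}.
\]
All products $\dd u_j\wedge\dd u_{j'}$ vanish. So a coordinate $p$-form that is nonzero on $\Si$ is either $\dd y_1\wedge\dots\wedge\dd y_p$, or is obtained from it by replacing one $\dd y_i$, $i\le q$, with one $\dd u_j$. Since $\partial_1u$ does not vanish identically,
\begin{equation}\label{degree}
\text{the degree of $\Si$ is }\ m+a_2+\dots+a_p .
\end{equation}
The points where $Du=0$ have degree $a_1+\dots+a_p$, so they belong to $\SC$.

\emph{Step 2. The case $\Delta(\kappa)\le-1$.} Since $p\le N-1<p\iota$, we can choose $a_1,\dots,a_p$ with sum $N-1$ and $a_1<\iota$. Take $q=1$, $m=a_1+1$, and a smooth $u$. By \eqref{degree}, $\Si$ has degree $N$. The set $\SC$ contains a nonempty open subset of $\R^p\times\{0\}$, which has Hausdorff dimension $N-1$.

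\emph{Step 3. The case $\Delta(\kappa)>-1$.} Let $(q,m)$ attain the maximum in \eqref{Delta}. Then $N_{q,m}<qm/\kappa+1\le qm+1$. Together with the definition of $N_{q,m}$ and with $m\le N-p+1$, this gives
\[
q-1\le N_{q,m}-m\le(q-1)m,\qquad p-q\le N-N_{q,m}\le(p-q)\iota .
\]
Hence we can choose $a_1=1$ and $a_2,\dots,a_p\in\{1,\dots,\iota\}$ with
\[
a_2+\dots+a_q=N_{q,m}-m,\qquad a_{q+1}+\dots+a_p=N-N_{q,m}.
\]
Take $u$ from Lemma~\ref{L:kaufman}. By \eqref{degree}, $\Si$ has degree $N$.

The projection of $\R^{p+q}$ onto the last $p$ coordinates is Lipschitz with respect to $d$, and the image of $\SC$ contains $[0,1]^{p-q}\times K^q$. For $0<t<1/\kappa$, the product of $\cL^{p-q}$ with $q$ copies of $\mm$ gives mass at most $Cr^{N-N_{q,m}+qmt}$ to each ball of radius $r$. By the mass distribution principle,
\[
\dim_H\SC\ge N-N_{q,m}+\frac{qm}{\kappa}=N+\Delta(\kappa).\qedhere
\]
\end{proof}

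\begin{proof}[Proof of Theorem~\ref{T:negl}\,(2)]
If $1\le\kappa<\kappa_*$, then $b\ge2$, so $N>p$, and $\Delta(\kappa)>0$. Theorem~\ref{T:size} provides a submanifold with $\dim_H\SC>N$. For it $\cH^N(\SC)=\cS^N(\SC)=\infty$, while $\mu_\Si(\SC)=0$.
\end{proof}

\begin{rem}
The examples only need an abelian homogeneous subgroup with the appropriate weights. For $p=q=m=\iota=2$ and $N=3$ these are $1,1,2,2$, and such a subgroup exists in the product $\mathbb H^1\times\mathbb H^1$ of two Heisenberg groups. For $1\le\kappa<4/3$, this group therefore contains a $\sC^\kappa$ surface of degree $3$ and Hausdorff dimension $4/\kappa$. On the other hand, all its $C^{1,1/3}$ surfaces satisfy the area formula.
\end{rem}

\begin{rem}
Let $\iota\ge2$, $N=p\iota$ and $\kappa=1+\lambda$ with $0<\lambda\le1$. Then $N_{q,m}=q\iota$, and \eqref{size} reads
\[
\dim_H\SC\le p\iota-\min\Big\{1,\frac{\iota\lambda}{1+\lambda}\Big\}.
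\]
This is the estimate of \cite[Theorem~5.3]{MTV} for transversal submanifolds with $p\le\dim V_\iota$. The sharpness of that theorem was left open in \cite{MTV}. Theorem~\ref{T:size} shows that it is sharp in this range.
\end{rem}

\end{document}
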